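\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}
\newcommand{\Md}{M^{\rm dyad}_{m,L}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Maximal spectral multipliers under Gaussian upper bounds]
{Optimal maximal estimates for H\"ormander-type spectral multipliers under Gaussian upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator with Gaussian heat kernel upper bounds on a doubling space of dimension $n$. Chen, Lin, Wu and Yan proved $L^p$ estimates for $\sup_{i\le N}|m_i(L)f|$ and $\sup_{t>0}|m(tL)f|$ when a Doob transform of $L$ has two-sided Gaussian bounds. We show that the upper bound alone suffices for all $1<p<\infty$, with a weak type estimate at $p=1$. We also lower the order of smoothness to $s>n|1/p-1/2|+\min\{1/p,1/2\}$, and prove that this is optimal in the class of such operators. For each individual $L$, the critical order is that of a single-scale inequality. On connected spaces, the factor $\sqrt{\log(1+N)}$ and our decay condition on $m$ are optimal for every $L$.

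The results apply to magnetic Schr\"odinger operators on arbitrary open sets and to Laplace--Beltrami operators.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A Mikhlin--H\"ormander symbol $m$ on $\RR^n$ defines a bounded operator on $L^p$ for $1<p<\infty$. Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS} showed that the maximal function of its dilates may nevertheless be unbounded. One needs some decay of the numbers
\begin{equation}\label{omega}
\omega(k)=\|\phi\, m(2^k\cdot)\|_{W^q_s},\qquad k\in\ZZ,
\end{equation}
where $\phi$ is a dyadic cutoff and $\|F\|_{W^q_s}=\|(I-\Delta)^{s/2}F\|_q$. For large $s$, square summability is enough \cite{Ca85,DT}. Grafakos, Honz\'ik and Seeger \cite{GHS} reduced this to
\begin{equation}\label{ghs}
\omega^*(1)+\sum_{\ell\ge2}\frac{\omega^*(\ell)}{\ell\sqrt{\log\ell}}<\infty,
\end{equation}
where $\omega^*(\ell)=\inf\{\lambda\ge 0:\#\{k:\omega(k)>\lambda\}<\ell\}$ is the non-increasing rearrangement. Their main step is a sharp $\sqrt{\log(1+N)}$ bound for the maximum of $N$ multiplier operators, deduced from the inequality of Chang, Wilson and Wolff \cite{CWW}.

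Choi \cite{Choi1,Choi2} treated stratified groups and compact manifolds. Kamont, Karagulyan and Lacey \cite{KKL} recently transferred maximal estimates from the Haar system to Fourier multipliers. These arguments compare Littlewood--Paley pieces with martingale differences, and so rely on regularity and cancellation of kernels.

\subsection{Spectral multipliers}
Let $(X,d,\mu)$ be a metric measure space whose balls have positive finite measure $V(x,r)=\mu(B(x,r))$. Assume that, for some $n\ge1$,
\begin{equation}\label{doub}
V(x,\lambda r)\le C\lambda^nV(x,r),\qquad \lambda\ge1.
\end{equation}
Let $\Omega\subseteq X$ be open and non-empty, and let $L$ be a non-negative self-adjoint operator on $L^2(\Omega)$. Our standing assumption is that, for some $\kappa\ge2$,
\begin{equation}\label{GE}\tag{GE}
|K_{e^{-tL}}(x,y)|\le\frac{C}{V(x,t^{1/\kappa})}\exp\Big(-c\Big(\frac{d(x,y)^\kappa}{t}\Big)^{1/(\kappa-1)}\Big),\qquad t>0 .
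\end{equation}
This is the setting of Duong, Ouhabaz and Sikora \cite{DOS}. Their Plancherel condition with exponent $q\in[2,\infty]$ asks that
\begin{equation}\label{pl}
\int_\Omega|K_{F(L^{1/\kappa})}(x,y)|^2\,d\mu(x)\le \frac{C}{V(y,1/R)}\|F(R\cdot)\|_q^2
\end{equation}
for all $R>0$ and all Borel functions $F$ supported in $[0,R]$. For $q=\infty$ it follows from \eqref{GE}.

Fix $0\le\phi\in C_c^\infty(1/2,2)$ with $\sum_k\phi(2^{-k}\lambda)=1$ for $\lambda>0$. For a bounded Borel function $m$ on $[0,\infty)$, define $\omega$ by \eqref{omega} and put
\[
M_{m,L}f=\sup_{t>0}|m(tL)f|,\qquad \Md f=\sup_{k\in\ZZ}|m(2^kL)f|.
\]
The closest earlier result is due to Chen, Lin, Wu and Yan \cite{CLWY}.

\begin{proposition}[\cite{CLWY}]\label{old}
Let $\Omega=X$ and $\kappa=2$, and assume \eqref{GE} and \eqref{pl}. Suppose that there is $h>0$ with $e^{-tL}h=h$ such that $K_{e^{-tL}}(x,y)/(h(x)h(y))$ has two-sided Gaussian bounds relative to $h^2d\mu$. Let $1\le r<2$, $r<p<\infty$ and $h^{p-2}\in A_{p/r}(h^2d\mu)$. Then the $\sqrt{\log(1+N)}$ bound holds on $L^p$ for $s>n/r$. Under \eqref{ghs}, $\Md$ is bounded on $L^p$ for $s>n/r$, and $M_{m,L}$ is bounded for $s>n/r+1/p$. If $1<p\le2$ and $s>n/2+1/q'$, the last conclusion holds without the weight condition.
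\end{proposition}

The hypothesis on $h$ excludes every operator with $\inf\sigma(L)>0$, such as the Hermite operator. Maximal theorems for general operators without that hypothesis have needed summability conditions on the multiplier; see \cite{Wr,DK,CLWY} and, on closed manifolds, \cite{CFLY}.

Our main theorem removes all assumptions involving $h$, and weakens both the smoothness and the decay. For a non-increasing sequence $w\ge0$ write
\[
[w]=\Big(\sum_{\ell\ge1}\frac{w(\ell)^2}{\ell}\Big)^{1/2}.
\]

\begin{theorem}\label{main}
Suppose that $L$ satisfies \eqref{GE}. Let $1<p<\infty$ and $2\le q\le\infty$, and assume one of the following:
\begin{itemize}
\item[(A)] $s>n|1/p-1/2|+1/2$;
\item[(B)] $p\ge2$, condition \eqref{pl} holds with this $q$, and $s>n(1/2-1/p)+1/p$.
\end{itemize}
Then
\begin{equation}\label{maineq}
\|M_{m,L}f\|_p\le C\big([\omega^*]+|m(0)|\big)\|f\|_p .
\end{equation}
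If $s>(n+1)/2$, the same bound holds from $L^1$ to $L^{1,\infty}$.
\end{theorem}

Thus for $q=\infty$ nothing is assumed beyond \eqref{GE}, and the range is
\[
s>s(p):=n\Big|\frac1p-\frac12\Big|+\min\Big\{\frac1p,\frac12\Big\}.
\]
We have $s(p)\le n/\min\{p,2\}$ and $s(p)<(n+1)/2$. Also, \eqref{ghs} forces $\omega^*(\ell)\lesssim(\log\ell)^{-1/2}$, and hence $[\omega^*]<\infty$. So Theorem \ref{main} and the next result contain Proposition \ref{old}.

\begin{theorem}\label{Nthm}
Let $L,p,q,s$ be as in Theorem \ref{main}. Suppose that $\sup_k\|\phi\,m_i(2^k\cdot)\|_{W^q_s}+|m_i(0)|\le B$ for $1\le i\le N$. Then
\begin{equation}\label{Neq}
\Big\|\max_{1\le i\le N}|m_i(L)f|\Big\|_p\le CB\sqrt{\log(1+N)}\,\|f\|_p .
\end{equation}
If $s>(n+1)/2$, the same bound holds from $L^1$ to $L^{1,\infty}$.
\end{theorem}

A particular operator may need less smoothness, and we can say how much. Let $\B^q_s$ be the set of functions $F$ supported in $[1/2,2]$ with $\|F\|_{W^q_s}\le1$. Consider the single-scale inequality
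\begin{equation}\label{S}\tag{${\rm S}_{p,q,s}$}
\sup_{j\in\ZZ}\|G^{q,s}_jf\|_p\le C\|f\|_p,\qquad\text{where}\quad G_j^{q,s}f=\sup_{F\in\B^q_s}|F(2^{-j}L)f| .
\end{equation}

\begin{theorem}\label{equiv}
Suppose that $L$ satisfies \eqref{GE}. Let $1<p<\infty$, $2\le q\le\infty$ and $s_0\ge1/2$. If one of the following statements holds for all $s>s_0$, then so do the others:
\begin{itemize}
\item[(a)] the inequality \eqref{S};
\item[(b)] the inequality \eqref{maineq};
\item[(c)] $\Md$ is bounded on $L^p$ whenever $[\omega^*]<\infty$;
\item[(d)] the inequality \eqref{Neq}.
\end{itemize}
\end{theorem}

Finally, neither the decay nor the order $s(p)$ can be improved.

\begin{theorem}\label{sharp}
{\rm(i)} Let $X$ be connected and not a single point, and let $L$ be any operator satisfying \eqref{GE}. Let $1<p<\infty$, $2\le q\le\infty$ and $s>0$. If $w\ge0$ is non-increasing and $[w]=\infty$, there is $m$ with $\omega^*\le w$ such that $\Md$ is unbounded on $L^p$. The factor $\sqrt{\log(1+N)}$ in \eqref{Neq} is also optimal for $L$.

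{\rm(ii)} For every real $n\ge1$ there are a space $X$ satisfying \eqref{doub} and an operator $L$ on $L^2(X)$ satisfying \eqref{GE} with $\kappa=2$, with the following property. Let $2\le q\le\infty$. If $1<p<2$ and $0<s\le s(p)$, or if $2\le p<\infty$ and $0<s<s(p)$, there is $m$ with $[\omega^*]<\infty$ such that $\Md$ is unbounded on $L^p$.
\end{theorem}

We do not decide the endpoint $s=s(p)$ for $p\ge2$. Nor do we claim that $s(p)$ is optimal for $p>2$ among the operators which satisfy \eqref{pl} with a given $q<\infty$.

The proof makes no comparison with martingale differences. Spectral orthogonality and \eqref{GE} give a local estimate for stopped sums of spectrally localized functions. Iterating it over blocks of scales gives a sub-Gaussian inequality. Stopping times have been used to obtain such inequalities without cancellation by Chen, Duong, Wu and Yan \cite{CDWY}, for H\"older continuous heat kernels, and by Li, Pipher and Wu \cite{LPW}, for almost orthogonal step functions. Here the functions have no regularity. The grouping of indices into sets of size $2^{2^\nu}$ comes from \cite{CGHS,GHS}.

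Section \ref{s2} collects known facts. Sections \ref{s3} and \ref{s4} contain the sub-Gaussian and square function estimates. Theorem \ref{Nthm} is proved in Section \ref{s5}, Theorems \ref{main} and \ref{equiv} in Section \ref{s6}, and Theorem \ref{sharp} in Section \ref{s7}. Applications are given in Section \ref{s8}.

\subsection{Notations}
Functions and kernels on $\Omega$ are extended by zero to $X$. Estimates on $L^p$ are stated for $f\in L^2\cap L^p$. The supremum of an uncountable family of functions is its least almost everywhere upper bound. We write $\langle u\rangle=1+|u|$ and
\[
r_j=2^{-j/\kappa},\qquad L_j=2^{-j}L,\qquad P_j=e^{-L_j},\qquad \Psi_j=\psi(L_j),
\]
where $\psi\in C_c^\infty(1/8,8)$ is real and equals $1$ on $[1/4,4]$.

\section{Preliminaries}\label{s2}

\subsection{Dyadic cubes and maximal functions}
We use Christ's cubes \cite[Theorem 11]{Chr}, repeating generations where necessary. They give partitions $\D_j$ of $X$, modulo null sets, such that $\D_{j+1}$ refines $\D_j$. Each $Q\in\D_j$ has diameter at most $Cr_j$, contains a ball of radius $cr_j$, and satisfies
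\[
\mu\{x\in Q:d(x,X\setminus Q)\le tr_j\}\le Ct^{\eta}\mu(Q),\qquad t>0,
\]
for some $\eta>0$. Let $Q_j(x)$ be the cube of $\D_j$ containing $x$. For $Q\in\D_j$ let $Q^*$ be its $r_j$-neighbourhood. For each $j$ the sets $Q^*$ have bounded overlap.

Let $\M$ be the uncentered Hardy--Littlewood maximal operator, and let $\M_j$ be its restriction to balls of radius at least $r_j$. Then $\M_jg$ increases with $j$, and by \eqref{doub}
\begin{equation}\label{slow}
\M_jg(x)\lesssim(1+d(x,y)/r_j)^n\M_jg(y).
\end{equation}
For $\beta>n$ put
\[
h_j^\beta(x,y)=V(x,r_j)^{-1}(1+d(x,y)/r_j)^{-\beta},\qquad h_j=h_j^{n+1}.
\]
For both $z=x$ and $z=y$ we have $h^\beta_j(x,y)\lesssim(1+d(x,y)/r_j)^{n-\beta}/V(z,r_j+d(x,y))$. Summing over annuli gives
\begin{equation}\label{tail}
\int_{d(x,y)\ge R}h_j^\beta(x,y)\,d\mu(y)\lesssim(1+R/r_j)^{n-\beta},\qquad \int h_j(x,y)|g(y)|\,d\mu(y)\lesssim\M_jg(x),
\end{equation}
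and the same bounds hold for the transposed kernels. Let $Q\in\D_i$ and $j\ge i$. Splitting $Q$ according to whether $d(y,X\setminus Q)\le(r_ir_j)^{1/2}$, we obtain
\begin{equation}\label{bdry}
\int_Q\int_{X\setminus Q}\big(h_j(x,y)+h_j(y,x)\big)d\mu(x)d\mu(y)\lesssim\int_Q\frac{d\mu(y)}{1+d(y,X\setminus Q)/r_j}\lesssim2^{-c(j-i)}\mu(Q).
\end{equation}

\subsection{Kernel estimates and the Littlewood--Paley function}
The following is \cite[Lemma 4.3 and Theorem 3.1]{DOS}, after a change of variable and a partition of unity.

\begin{lemma}\label{dos}
Assume \eqref{GE} and \eqref{pl}. If $0\le\beta<s$ and $F$ is supported in $[1/8,8]$, then
\[
\int|K_{F(L_j)}(x,y)|^2(1+d(x,y)/r_j)^{2\beta}\,d\mu(x)\lesssim V(y,r_j)^{-1}\|F\|_{W^q_s}^2,
\]
and likewise with $x$ and $y$ interchanged. If $s>n/2$ and $1<p<\infty$, then $\|m(L)\|_{p\to p}\lesssim|m(0)|+\sup_{t>0}\|\phi\,m(t\cdot)\|_{W^q_s}$.
\end{lemma}

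The lemma always applies with $q=\infty$. Factor $F(L_j)=(F(L_j)e^{L_j})P_j$ and use the Cauchy--Schwarz inequality. This gives an integer $\gamma>3n$ such that, for $F$ supported in $[1/8,8]$,
\begin{equation}\label{ker}
|K_{F(L_j)}|\lesssim\|F\|_{C^\gamma}h_j^{3n+1},\qquad |K_{P_j}|\lesssim h_j^{3n+1}.
\end{equation}
In particular $|P_jg|+|\Psi_jg|\lesssim\M_jg$. By \eqref{slow},
\begin{equation}\label{peetre}
u=\Psi_ju\quad\Longrightarrow\quad |u(y)|\lesssim(1+d(x,y)/r_j)^n\M_ju(x).
\end{equation}
Letting $j\to-\infty$ in $P_jf$, we see that the projection $\Pi$ onto $\ker L$ satisfies $|\Pi f|\lesssim\M f$. Lemma \ref{dos}, Khintchine's inequality and duality give, for $\zeta\in C_c^\infty(0,\infty)$ and $1<p<\infty$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|\zeta(L_j)f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p,\qquad
\Big\|\sum_j\zeta(L_j)f_j\Big\|_p\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
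\end{equation}

\subsection{Decompositions of multipliers}
We recall three standard facts. First, let $F$ be supported in $[1/8,8]$. If $R\ge1$ and $\|F^{(k)}\|_q\le R^k$ for $0\le k\le\lfloor s\rfloor+1$, then $\|F\|_{W^q_s}\lesssim R^s$. For any $F$ with this support, the partition of unity gives
\begin{equation}\label{enl}
|F(L_j)f|\lesssim\|F\|_{W^q_s}\sum_{|i|\le3}G^{q,s}_{j+i}f .
\end{equation}

Second, let $F\in\B^q_s$ with $s>1/2$. Multiply the Littlewood--Paley pieces of $F$ by a cutoff equal to $1$ on $[1/2,2]$. This gives a uniformly convergent series $F=\sum_{\nu\ge0}F_\nu$, with $F_\nu$ supported in $[1/4,4]$ and
\begin{equation}\label{pieces}
\|F_\nu\|_{W^q_\beta}+\|F_\nu\|_{W^2_\beta}\lesssim2^{\nu(\beta-s)}\quad(\beta\ge0),\qquad\|F_\nu\|_{C^\gamma}\lesssim2^{\nu\gamma}.
\end{equation}

Third, let $F\in W^2_s$, $s>1/2$, be supported in $[1/4,4]$. Since $\log8<\pi$, a Fourier expansion in $\log\lambda$ gives
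\begin{equation}\label{fourier}
F=\sum_{u\in\ZZ}c_ue_u,\qquad e_u(\lambda)=\psi(\lambda)\lambda^{iu},\qquad\sum_u\langle u\rangle^{2s}|c_u|^2\lesssim\|F\|^2_{W^2_s}.
\end{equation}

\section{Some estimates for sums of spectrally localized functions}\label{s3}

This section proves the following proposition, using only \eqref{GE}.

\begin{proposition}\label{key}
Let $1<p<\infty$ and let $w\ge0$ be non-increasing. Let $u_j^\alpha=\Psi_ju_j^\alpha\in L^2(\Omega)$, where $\alpha$ and $j$ range over finite sets. Suppose that for each $j$ there are a function $G_j\ge0$ and an injective map $\alpha\mapsto\ell_j(\alpha)\in\{1,2,\dots\}$ such that $|u_j^\alpha|\le w(\ell_j(\alpha))G_j$. Then
\[
\Big\|\max_\alpha\Big|\sum_ju_j^\alpha\Big|\Big\|_p\le C_p[w]\Big\|\Big(\sum_jG_j^2\Big)^{1/2}\Big\|_p .
\]
\end{proposition}

We first consider one sequence $u_j=\Psi_ju_j\in L^2(\Omega)$ with finitely many non-zero terms. Put $a_j(x)=C_0\sup_{Q_j(x)}\M_ju_j$. If the constant $C_0$ is large, \eqref{slow} and \eqref{peetre} give
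\begin{equation}\label{aj}
a_j\lesssim\M u_j,\qquad|u_j(y)|\le a_j(x)(1+d(x,y)/r_j)^n .
\end{equation}
For $i\le k$ define
\[
U_{i,k}(x)=\Big\|\sum_{j=i}^ku_j\Big\|_{L^\infty(Q_k(x))},\qquad S_{i,k}(x)=\Big(\sum_{j=i}^ka_j(x)^2\Big)^{1/2},
\]
and set $U_{i,i-1}=0$. Both functions are constant on the cubes of $\D_k$, and
\begin{equation}\label{sub}
U_{k,k}\le a_k,\qquad U_{i,k}\le U_{i,j}+U_{j+1,k}\quad(i-1\le j\le k).
\end{equation}
For $Q\in\D_i$ and $\sigma,\lambda>0$ let
\[
\E(Q,\sigma,\lambda)=\{x\in Q:\ U_{i,k}(x)>\lambda\sigma\text{ and }S_{i,k}(x)\le\sigma\text{ for some }k\ge i\}.
\]

\begin{lemma}\label{local}
We have $\mu(\E(Q,\sigma,\lambda))\le C\lambda^{-1}\mu(Q)$.
\end{lemma}

\begin{proof}
For $j\ge i$ let $E_j=\{x\in Q:S_{i,j}(x)\le\sigma\}$. These sets decrease, and $E_j$ is a union of cubes of $\D_j$. Put $g_j=1_{E_j}u_j$ and $g=\sum_{j\ge i}\Psi_jg_j$. Then $\sum_j|g_j|^2\le\sigma^21_Q$. The functions $\psi(2^{-j}\cdot)$ have boundedly overlapping supports, so
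\begin{equation}\label{gL2}
\|g_j\|_\infty\le\sigma,\qquad\|g\|_2^2\lesssim\sigma^2\mu(Q).
\end{equation}
Since $u_j=\Psi_ju_j$, for $k\ge i$ we have
\begin{equation}\label{ident}
\sum_{j=i}^ku_j=P_kg+\sum_{j=i}^k(I-P_k)\Psi_jg_j-\sum_{j>k}P_k\Psi_jg_j+\sum_{j=i}^k\Psi_j(1_{X\setminus E_j}u_j).
\end{equation}
Let $x\in E_k$. We estimate the four terms at a point $z\in Q_k(x)$. The first is $O(\M g(x))$, by \eqref{ker} and \eqref{slow}.

The functions $(1-e^{-2^{j-k}\lambda})\psi(\lambda)$ for $j\le k$, and $e^{-2^{j-k}\lambda}\psi(\lambda)$ for $j>k$, have $C^\gamma$ norms $O(2^{-|j-k|})$. By \eqref{ker} and \eqref{gL2}, the second and third terms are $O(\sigma)$.

In the last term we have $j\le k$, so $a_j(x)\le\sigma$ and $d(x,z)\lesssim r_j$. By \eqref{ker} and \eqref{aj}, $|K_{\Psi_j}(z,y)u_j(y)|\lesssim\sigma h_j(x,y)$. This term is therefore $O(\sigma\theta(x))$, where
\[
\theta(x)=\sum_{j\ge i}1_{E_j}(x)\int_{X\setminus E_j}h_j(x,y)\,d\mu(y).
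\]
Set $E_{i-1}=Q$. Call $R\in\D_l$, $l\ge i$, a stopping cube if $R\subseteq E_{l-1}\setminus E_l$, and write $l=l(R)$. The stopping cubes are disjoint, and $Q\setminus E_j$ is the union of those with $l(R)\le j$. By \eqref{bdry},
\[
\int\theta\,d\mu\le\sum_{j\ge i}\iint_{Q\times(X\setminus Q)}h_j+\sum_R\sum_{j\ge l(R)}\iint_{(X\setminus R)\times R}h_j\lesssim\mu(Q)+\sum_R\mu(R)\le2\mu(Q).
\]

We have shown that $U_{i,k}\lesssim\M g+\sigma+\sigma\theta$ on $E_k$, for every $k$. By \eqref{gL2} and the maximal theorem on $L^2$, the integral of the right side over $Q$ is $O(\sigma\mu(Q))$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{subg}
We have $\mu(\E(Q,\sigma,\lambda))\le Ce^{-c\lambda^2}\mu(Q)$.
\end{lemma}

\begin{proof}
Fix $\Lambda$ such that the bound in Lemma \ref{local} is at most $\mu(Q)/8$ for $\lambda=\Lambda$. Let $N\ge1$ be an integer and put $\delta=\sigma/\sqrt N$. On $Q$ set $\tau_0=i-1$, and let $\tau_\nu$ be the least $k>\tau_{\nu-1}$ for which
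\[
S_{\tau_{\nu-1}+1,k}>\delta\qquad\text{or}\qquad U_{\tau_{\nu-1}+1,k}>\Lambda\delta .
\]
If there is no such $k$, put $\tau_\nu=\infty$. Call step $\nu$ \emph{exceptional} at $x$ if $\tau_\nu(x)<\infty$ and the first inequality fails for $k=\tau_\nu(x)$.

The set $\{\tau_{\nu-1}=l\}$ is a union of cubes $R\in\D_{l+1}$, and the first $\nu-1$ steps do not depend on the point of $R$. The part of $R$ where step $\nu$ is exceptional lies in $\E(R,\delta,\Lambda)$, so it has measure at most $\mu(R)/8$. By induction, the set where $N$ prescribed steps are all exceptional has measure at most $8^{-N}\mu(Q)$.

Suppose that $S_{i,k}(x)\le\sigma$, and let $b$ be the number of $\nu\ge1$ with $\tau_\nu(x)\le k$. By \eqref{sub} and the minimality of the stopping times,
\[
U_{i,k}(x)\le(b+1)\Lambda\delta+\sum_{\nu=1}^ba_{\tau_\nu}(x)\le(b+1)\Lambda\delta+\sqrt b\,\sigma .
\]
So $U_{i,k}(x)>(2\Lambda+2)\sqrt N\sigma$ forces $b\ge2N$. Each non-exceptional step among the first $b$ contributes more than $\sigma^2/N$ to $S_{i,k}(x)^2$, so there are fewer than $N$ of them. Hence at least $N$ of the first $2N$ steps are exceptional. It follows that
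\[
\mu\big(\E(Q,\sigma,(2\Lambda+2)\sqrt N)\big)\le\binom{2N}{N}8^{-N}\mu(Q)\le2^{-N}\mu(Q).\qedhere
\]
\end{proof}

We shall use weights $v>0$ such that, for all dyadic cubes,
\begin{equation}\label{rh}
\|v\|_{L^\infty(Q)}\le C\,v(Q)/\mu(Q),\qquad\text{where }v(E)=\int_Ev\,d\mu .
\end{equation}

\begin{lemma}\label{excess}
Let $U=\sum_ju_j$ and $S=(\sum_ja_j^2)^{1/2}$. If $v$ satisfies \eqref{rh}, $2\le r<\infty$ and $A\ge1$, then
\[
\int(|U|-AS)_+^r\,v\,d\mu\le Ce^{-cA^2}\int S^rv\,d\mu .
\]
\end{lemma}

\begin{proof}
We may assume that $S\in L^r(v)$. Take $i_0$ with $u_j=0$ for $j<i_0$, and let $U^*=\sup_{k\ge i_0}U_{i_0,k}$. Then $|U|\le U^*\le\sum_ja_j$, so $U^*\in L^r(v)$.

The set $\{U^*>\lambda\}$ is the disjoint union of the cubes $Q\in\D_i$, $i\ge i_0$, on which $U_{i_0,i}$ exceeds $\lambda$ for the first time. On such a cube, $U_{i_0,k}\le\lambda+U_{i,k}$ for $k\ge i$. Thus $Q\cap\{U^*>2\lambda,\ S\le\ve\lambda\}\subseteq\E(Q,\ve\lambda,1/\ve)$. By Lemma \ref{subg} and \eqref{rh},
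\begin{equation}\label{good}
v\{U^*>2\lambda,\ S\le\ve\lambda\}\le Ce^{-c/\ve^2}v\{U^*>\lambda\},\qquad\ve,\lambda>0 .
\end{equation}
Integrating \eqref{good} with a fixed small $\ve$ gives $\|U^*\|_{L^r(v)}\lesssim\|S\|_{L^r(v)}$. Using it again with $\ve=4/A$, we get
\[
\int_{\{U^*>AS\}}(U^*)^rv\,d\mu\le\sum_{l\in\ZZ}2^{(l+2)r}v\{U^*>2^{l+1},\ S\le2^{l+2}/A\}\lesssim e^{-cA^2/16}\|U^*\|^r_{L^r(v)}.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $N_0=1$, $N_{\nu+1}=2^{2^\nu}$ and $w_\nu=w(N_\nu)$. The harmonic sum over $N_{\nu-1}<\ell\le N_\nu$ is $\gtrsim2^\nu$, so
\begin{equation}\label{wsum}
\sum_{\nu\ge0}2^\nu w_\nu^2\lesssim[w]^2,\qquad\sum_{\nu\ge0}w_\nu\lesssim[w].
\end{equation}
Put $J_{\alpha,\nu}=\{j:N_\nu\le\ell_j(\alpha)<N_{\nu+1}\}$ and
\[
U_{\alpha,\nu}=\sum_{j\in J_{\alpha,\nu}}u_j^\alpha,\qquad H_{\alpha,\nu}^2=\sum_{j\in J_{\alpha,\nu}}(\M G_j)^2,\qquad H^2=\sum_j(\M G_j)^2 .
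\]
Since each map $\ell_j$ is injective, for $r\ge2$ we have
\begin{equation}\label{Hsum}
\sum_\nu H_{\alpha,\nu}^2=H^2,\qquad\sum_\alpha H_{\alpha,\nu}^r\le2^{2^\nu}H^r .
\end{equation}
By \eqref{aj}, the function $S$ associated with $U_{\alpha,\nu}$ is $O(w_\nu H_{\alpha,\nu})$. Lemma \ref{excess}, applied with $A2^{\nu/2}$ in place of $A$, gives
\[
|U_{\alpha,\nu}|\le CA2^{\nu/2}w_\nu H_{\alpha,\nu}+R_{\alpha,\nu},\qquad\int R_{\alpha,\nu}^rv\,d\mu\lesssim e^{-cA^22^\nu}w_\nu^r\int H_{\alpha,\nu}^rv\,d\mu .
\]
Fix $A$ with $cA^2\ge1$. Summing over $\alpha$ and using \eqref{Hsum}, we get $\|\max_\alpha R_{\alpha,\nu}\|_{L^r(v)}\lesssim w_\nu\|H\|_{L^r(v)}$. The Cauchy--Schwarz inequality gives $\sum_\nu2^{\nu/2}w_\nu H_{\alpha,\nu}\lesssim[w]H$ for every $\alpha$. By \eqref{wsum}, the function $T=\max_\alpha|\sum_ju^\alpha_j|$ therefore satisfies
\begin{equation}\label{weighted}
\|T\|_{L^r(v)}\lesssim[w]\,\|H\|_{L^r(v)}.
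\end{equation}

For $p\ge2$ take $r=p$ and $v=1$. For $p<2$ we may assume $0<\|H\|_p<\infty$, and we take $r=2$ and $v=(\M H)^{p-2}$. By the Coifman--Rochberg theorem \cite{CR}, $1/v$ is an $A_1$ weight with constant independent of $H$. This and Jensen's inequality imply \eqref{rh}. By H\"older's inequality, \eqref{weighted} and $H\le\M H$,
\[
\|T\|_p\le\|T\|_{L^2(v)}\|\M H\|_p^{1-p/2}\lesssim[w]\,\|\M H\|_p\lesssim[w]\,\|H\|_p .
\]
In both cases we finish with the Fefferman--Stein inequality $\|H\|_p\lesssim\|(\sum_jG_j^2)^{1/2}\|_p$; see \cite{GLY}.
\end{proof}

\section{Some estimates for the square function}\label{s4}

We now bound the square function to which Proposition \ref{key} will be applied.

\begin{proposition}\label{single}
Condition {\rm(A)} or {\rm(B)} of Theorem \ref{main} implies \eqref{S}.
\end{proposition}

\begin{proposition}\label{multi}
Let $1<p<\infty$. If $({\rm S}_{p,q,s_0})$ holds and $s>\max\{s_0,1/2\}$, then
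\[
\Big\|\Big(\sum_j(G_j^{q,s}f)^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\]
\end{proposition}

The first of these rests on the following lemma.

\begin{lemma}\label{ends}
Let $F$ range over the functions supported in $[1/4,4]$ with $\|F\|_{W^2_s}\le1$.

{\rm(i)} If $s>1/2$, then $\|\sup_F|F(L_j)f|\|_2\lesssim\|f\|_2$.

{\rm(ii)} If $s>(n+1)/2$, there is $\delta>0$ with the following property. For every $j$ and $\chi\in C^\gamma[1/8,8]$ there is a kernel $\Gamma$ such that $|K_{(F\chi)(L_j)}|\le\Gamma$ for all $F$ and
\[
\int_{d(x,y)\ge R}\Gamma(x,y)\,d\mu(x)\lesssim\|\chi\|_{C^\gamma}(1+R/r_j)^{-\delta},\qquad R\ge0 .
\]
The same bound holds for the integral in $y$.
\end{lemma}

\begin{proof}
By \eqref{fourier}, $|F(L_j)f|^2\lesssim\sum_u\langle u\rangle^{-2s}|e_u(L_j)f|^2$. This proves (i).

For (ii), take $\Gamma^2=C\sum_u\langle u\rangle^{-2s}|K_{(e_u\chi)(L_j)}|^2$, and choose $n/2<\beta<\beta'<\min\{s-1/2,n\}$. We have $\|e_u\chi\|_{W^\infty_{\beta'}}\lesssim\langle u\rangle^{\beta'}\|\chi\|_{C^\gamma}$. Lemma \ref{dos} with $q=\infty$ gives
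\[
\int\Gamma(x,y)^2(1+d(x,y)/r_j)^{2\beta}d\mu(x)\lesssim\|\chi\|_{C^\gamma}^2V(y,r_j)^{-1}.
\]
The Cauchy--Schwarz inequality and \eqref{tail} give the claim with $\delta=\beta-n/2$. The integral in $y$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Proposition \ref{single}]
Let $\F\subset\B^q_s$ be finite, and let $T_\nu f=(F_\nu(L_j)f)_{F\in\F}$, with values in $\ell^\infty(\F)$. By \eqref{pieces} and Lemma \ref{ends}, for every $\ve>0$,
\[
\|T_\nu\|_{r\to r}\lesssim2^{\nu(\sigma_r+\ve-s)},\qquad\sigma_2=\frac12,\quad\sigma_1=\sigma_\infty=\frac{n+1}2 .
\]
Under \eqref{pl} we may take $\sigma_\infty=n/2$. Indeed, Lemma \ref{dos} and the Cauchy--Schwarz inequality then give $\int|K_{F_\nu(L_j)}(x,y)|\,d\mu(y)\lesssim\|F_\nu\|_{W^q_{n/2+\ve}}$. By interpolation, the bound holds for $r=p$ with $\sigma_p$ equal to the threshold in (A) or (B), respectively. It remains to sum over $\nu$.
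\end{proof}

The next lemma passes from one scale to all scales with a logarithmic loss. Results of this type for Fourier multipliers go back to \cite{Se}. The telescoping argument below is borrowed from martingale theory \cite{Ga}.

\begin{lemma}\label{logloss}
Let $1<p<\infty$, $A>0$ and $\Lambda\ge2$. Let $\F$ be a finite set of functions supported in $[1/4,4]$ with $\|F\|_{C^\gamma}\le\Lambda A$. Suppose that the operators $T_jf=(F(L_j)f)_{F\in\F}$, with values in $\ell^\infty(\F)$, have norm at most $A$ on $L^2$ and on $L^p$. Then, writing $|\cdot|$ also for the norm of a vector,
\[
\Big\|\Big(\sum_j|T_jf_j|^2\Big)^{1/2}\Big\|_p\lesssim A\sqrt{\log\Lambda}\,\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Besides the norm bounds, we only use that $\Psi_jT_j=T_j$ and that the kernel of $T_j$ has norm $O(\Lambda Ah_j^{2n+1})$. The adjoints, which act on $\ell^1(\F)$-valued functions, share these properties. The case $p=2$ is trivial, so by duality we may assume $p>2$. We may also assume that the sums are finite.

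Let $u_j=T_jf_j$, and let $g\ge0$ have norm $1$ in $L^{(p/2)'}$. From $u_j=\Psi_ju_j$ we get $|u_j(x)|^2\lesssim\int h_j(x,y)|u_j(y)|^2d\mu(y)$. Hence, by \eqref{tail},
\begin{equation}\label{l1}
\int|u_j|^2g\,d\mu\lesssim\int|u_j|^2\M_jg\,d\mu .
\end{equation}

Choose an integer $K\approx\log\Lambda$ with $2^{K/\kappa}\ge\Lambda^2$, and put $W_j=\M_{j-K}g$. Let $Q\in\D_{j-K}$. By \eqref{slow}, $W_j$ is comparable to a constant on $Q^*$. The $L^2$ bound for $T_j$ then gives
\[
\int_Q|T_j(1_{Q^*}f_j)|^2W_j\,d\mu\lesssim A^2\int_{Q^*}|f_j|^2W_j\,d\mu .
\]
For $x\in Q$, the Cauchy--Schwarz inequality and \eqref{tail} give
\[
|T_j(1_{X\setminus Q^*}f_j)(x)|^2\lesssim\Lambda^2A^22^{-K/\kappa}\int h_j^{2n+1}(x,y)|f_j(y)|^2d\mu(y).
\]
Also $\int h_j^{2n+1}(x,y)W_j(x)\,d\mu(x)\lesssim W_j(y)$, by \eqref{slow} and \eqref{tail}. Summing over $Q$, we obtain
\begin{equation}\label{l2}
\int|u_j|^2W_j\,d\mu\lesssim A^2\int|f_j|^2\M g\,d\mu .
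\end{equation}

The differences $\M_jg-W_j$ are non-negative, and their sum over $j$ is at most $K\M g$. By \eqref{l1} and \eqref{l2},
\[
\int\sum_j|u_j|^2g\,d\mu\lesssim\int\Big(A^2\sum_j|f_j|^2+K\sup_j|u_j|^2\Big)\M g\,d\mu .
\]
Finally, $\|\sup_j|u_j|\|_p^p\le A^p\sum_j\|f_j\|_p^p\le A^p\|(\sum_j|f_j|^2)^{1/2}\|_p^p$. H\"older's inequality and the maximal theorem complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Increasing $s_0$, we may assume $1/2<s_0<s$. Let $\F\subset\B^q_s$ be finite. By \eqref{enl}, \eqref{pieces} and Lemma \ref{ends}(i), the set $\{F_\nu:F\in\F\}$ satisfies the hypotheses of Lemma \ref{logloss} with $A=C2^{-\nu(s-s_0)}$ and $\log\Lambda\lesssim\nu+1$. Apply that lemma to $f_j=\Psi_jf$, use \eqref{LP}, and sum over $\nu$. The resulting bound does not depend on $\F$, and monotone convergence gives the result.
\end{proof}

\section{Proof of Theorem \ref{Nthm}}\label{s5}

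The next statement covers both finite families and families of dilates.

\begin{proposition}\label{family}
Let $1<p<\infty$. Assume $({\rm S}_{p,q,s_0})$ and let $s>\max\{s_0,1/2\}$. Let $\{m_\alpha\}$ be a countable family of bounded Borel functions, and let $w\ge0$ be non-increasing. Suppose that
\[
\#\{\alpha:\|\phi\,m_\alpha(2^j\cdot)\|_{W^q_s}>w(\ell)\}<\ell\qquad\text{for all }j\in\ZZ,\ \ell\ge1 .
\]
Then $\|\sup_\alpha|m_\alpha(L)f|\|_p\lesssim([w]+\sup_\alpha|m_\alpha(0)|)\|f\|_p$.
\end{proposition}

\begin{proof}
We may assume that the family is finite. Put $u_j^\alpha=\phi(L_j)m_\alpha(L)f$. Then $m_\alpha(L)f=m_\alpha(0)\Pi f+\sum_ju^\alpha_j$ in $L^2$, and $|\Pi f|\lesssim\M f$.

For each $j$, list the indices $\alpha$ in decreasing order of $\|\phi\,m_\alpha(2^j\cdot)\|_{W^q_s}$, and let $\ell_j(\alpha)$ be the position of $\alpha$. Then $|u_j^\alpha|\le w(\ell_j(\alpha))G^{q,s}_jf$. Apply Propositions \ref{key} and \ref{multi} to the sums over $|j|\le J$. Now let $J\to\infty$ along a subsequence and use Fatou's lemma.
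\end{proof}

For the endpoint we use the method of Duong and McIntosh \cite{DM}, as in \cite{CLWY}.

\begin{lemma}\label{weak}
Let $s>(n+1)/2$, and suppose that $\|\phi\,m_\alpha(2^j\cdot)\|_{W^2_s}\le B$ for all $j$ and all $\alpha$ in a countable set. If $Tf=\sup_\alpha|m_\alpha(L)f|$ has norm at most $B$ on $L^2$, then $\|Tf\|_{L^{1,\infty}}\lesssim B\|f\|_1$.
\end{lemma}

\begin{proof}
We may assume $B=1$ and $\lambda>\|f\|_1/\mu(X)$. Let $Q_\nu\in\D_{l_\nu}$ be the maximal cubes on which the mean of $|f|$ exceeds $\lambda$. These means are $O(\lambda)$, we have $\sum_\nu\mu(Q^*_\nu)\lesssim\|f\|_1/\lambda$, and $|f|\le\lambda$ outside the cubes. Put $b_\nu=1_{Q_\nu}f$ and $g=f-\sum_\nu(I-P_{l_\nu})b_\nu$.

For $\varphi\in L^2$ we have $|\langle P_{l_\nu}b_\nu,\varphi\rangle|\lesssim\lambda\int_{Q_\nu}\M\varphi\,d\mu$. By duality, $\|\sum_\nu P_{l_\nu}b_\nu\|_2^2\lesssim\lambda\|f\|_1$. Hence $\|g\|_2^2\lesssim\lambda\|f\|_1$, and $\mu\{Tg>\lambda\}\lesssim\|f\|_1/\lambda$.

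The function $\chi(\xi)=1-e^{-2^{j-l}\xi}$ has norm $O(\min\{1,2^{j-l}\})$ in $C^\gamma[1/8,8]$. Decomposing $m_\alpha$ dyadically and using Lemma \ref{ends}(ii), we get
\[
\int_{X\setminus Q_\nu^*}T\big((I-P_{l_\nu})b_\nu\big)d\mu\lesssim\|b_\nu\|_1\sum_j\min\{1,2^{j-l_\nu}\}\big(1+2^{(j-l_\nu)/\kappa}\big)^{-\delta}\lesssim\|b_\nu\|_1 .
\]
Summing over $\nu$ gives $\mu\{T(f-g)>\lambda\}\lesssim\|f\|_1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Nthm}]
By Proposition \ref{single}, $({\rm S}_{p,q,s_0})$ holds for some $s_0<s$, and we have $s>1/2$. Apply Proposition \ref{family} with $w(\ell)=B$ for $\ell\le N$ and $w(\ell)=0$ otherwise. Then $[w]\approx B\sqrt{\log(1+N)}$, which gives \eqref{Neq}. The weak type bound follows from the case $p=2$ and Lemma \ref{weak}, used with a slightly smaller $s$.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{equiv}}\label{s6}

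\subsection{Proof of Theorem \ref{main}}\label{s61}
By Proposition \ref{single}, it suffices to prove \eqref{maineq} when $({\rm S}_{p,q,s_0})$ holds and $s>\max\{s_0,1/2\}$. Choose $\max\{s_0,1/2\}<s_1<s$ and $0<\delta<\min\{1,s-s_1\}$.

Let $F\in\B^q_s$, and let $a,a'$ lie in a fixed compact subset of $(0,\infty)$. By \eqref{pieces},
\[
\|F(a\cdot)-F(a'\cdot)\|_{W^q_{s_1}}\lesssim\sum_\nu2^{\nu(s_1-s)}\min\{1,2^\nu|a-a'|\}\lesssim|a-a'|^\delta .
\]
Hence, for $x,x'\in[0,1]$,
\begin{equation}\label{holder}
\big\|\phi\,\big(m(2^{k+x}\cdot)-m(2^{k+x'}\cdot)\big)\big\|_{W^q_{s_1}}\lesssim|x-x'|^\delta\max_{|i|\le2}\omega(k+i).
\end{equation}

Let $\mathcal A_0=\{m(2^k\cdot):k\in\ZZ\}$. For $\nu\ge1$ let $\mathcal A_\nu$ consist of the functions
\[
m(2^{k+i2^{-\nu}}\cdot)-m(2^{k+(i-1)2^{-\nu}}\cdot),\qquad k\in\ZZ,\ 1\le i\le2^\nu,
\]
all of which vanish at $0$. By \eqref{holder}, $\mathcal A_\nu$ satisfies the hypothesis of Proposition \ref{family} with smoothness $s_1$ and
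\[
w(\ell)=C2^{-\nu\delta}\omega^*\big(\lceil\ell/(5\cdot2^\nu)\rceil\big).
\]
This also holds for $\nu=0$. The sum of $1/\ell$ over $(l-1)N<\ell\le lN$ is at most $(2+\log N)/l$, so $[w]\lesssim2^{-\nu\delta}\sqrt{\nu+1}\,[\omega^*]$.

If $x$ is a dyadic rational, then $m(2^x\cdot)$ is a finite sum containing at most one function from each $\mathcal A_\nu$. The map $t\mapsto m(tL)f$ is continuous in $L^2$, so the values $t=2^x$ suffice to compute $M_{m,L}f$. Therefore
\[
\|M_{m,L}f\|_p\le\sum_{\nu\ge0}\Big\|\sup_{F\in\mathcal A_\nu}|F(L)f|\Big\|_p\lesssim\Big(|m(0)|+[\omega^*]\sum_{\nu\ge0}2^{-\nu\delta}\sqrt{\nu+1}\Big)\|f\|_p .
\]
This proves \eqref{maineq}. The weak type bound follows from the case $p=2$ and Lemma \ref{weak}, applied to the same dilates with a slightly smaller $s$. \qed

\subsection{Proof of Theorem \ref{equiv}}
Section \ref{s61} and Proposition \ref{family} show that (a) implies (b) and (d). Clearly (b) implies (c). We show that (c) and (d) each imply the following estimate, and that it implies (a). For all $s>s_0$ and $\ve>0$,
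\begin{equation}\label{Neps}
\Big\|\max_{i\le N}|F^i(L_j)f|\Big\|_p\le C_{s,\ve}N^\ve\|f\|_p,\qquad F^1,\dots,F^N\in\B^q_s,\quad j\in\ZZ,\quad N\ge1 .
\end{equation}

It is immediate that (d) implies \eqref{Neps}. Suppose that \eqref{Neps} fails for some $s$ and $\ve$. Then for each $\nu\ge1$ there are $N_\nu$, $j_\nu$, $F^{\nu,i}$ and $f_\nu$ for which the left side exceeds $4^\nu N_\nu^\ve\|f_\nu\|_p$. Choose distinct multiples $k(\nu,i)$ of $10$, and put
\[
m=\sum_\nu\sum_{i\le N_\nu}2^{-\nu}N_\nu^{-\ve}F^{\nu,i}(2^{-k(\nu,i)}\cdot).
\]
Then $\sum_k\omega(k)^{1/\ve}<\infty$, so $[\omega^*]<\infty$. On the other hand,
\[
m(2^{k(\nu,i)-j_\nu}L)\Psi_{j_\nu}f_\nu=2^{-\nu}N_\nu^{-\ve}F^{\nu,i}(L_{j_\nu})f_\nu,\qquad\|\Psi_{j_\nu}f_\nu\|_p\lesssim\|f_\nu\|_p .
\]
Thus $\Md$ is unbounded, and (c) fails.

Now assume \eqref{Neps}. By the partition of unity it extends to functions supported in $[1/4,4]$. Let $s_0<s_1<s$, let $\F\subset\B^q_s$ be finite, and fix $j$ and $\nu$. By \eqref{ker} and \eqref{pieces}, there is an integer $K\approx\nu+1$ such that, on every $Q\in\D_{j-K}$,
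\[
\max_{F\in\F}|F_\nu(L_j)(1_{X\setminus Q^*}f)|\lesssim2^{-\nu}\M f .
\]
Put $f_Q=1_{Q^*}f$. The cube $Q$ contains $N\lesssim2^{Kn/\kappa}$ cubes $R\in\D_j$. For each of them choose $F^R\in\F$ which maximizes $\|F_\nu(L_j)f_Q\|_{L^\infty(R)}$. By \eqref{peetre},
\[
\max_{F\in\F}|F_\nu(L_j)f_Q|\lesssim\M\Big(\max_R|F^R_\nu(L_j)f_Q|\Big)\qquad\text{on }Q .
\]
By \eqref{Neps} with $s_1$ in place of $s$, the right side has $L^p$ norm $O(N^\ve2^{-\nu(s-s_1)}\|f_Q\|_p)$. Sum the $p$-th powers over $Q$. If $\ve$ is small enough, we obtain
\[
\Big\|\max_{F\in\F}|F_\nu(L_j)f|\Big\|_p\lesssim\big(2^{-\nu}+2^{-\nu(s-s_1)/2}\big)\|f\|_p .
\]
Summation over $\nu$ gives \eqref{S}. \qed

\section{Proof of Theorem \ref{sharp}}\label{s7}

\subsection{Proof of (i)}
We first show that, for any $L$, random signs on small cubes are nearly spectrally localized.

\begin{lemma}\label{block}
Under the assumptions of Theorem \ref{sharp}{\rm(i)}, there are an integer $J\ge1$ and a constant $C_1$ with the following property. For every $E\subseteq\Omega$ of finite measure there are $u_j\in L^2(\Omega)$, $j\ge1$, with spectral support in $[2^{j-J-1},2^{j+J+1}]$, such that
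\[
\|u_j\|_\infty\le C_1,\qquad\liminf_{j\to\infty}\int_E|\Re u_j|\,d\mu\ge\frac{\mu(E)}2,\qquad\lim_{j\to\infty}\int_{X\setminus E}|u_j|\,d\mu=0 .
\]
\end{lemma}

\begin{proof}
For signs $\epsilon_Q$ to be chosen, let $g_j=\sum_{Q\in\D_j}\epsilon_Q1_{Q\cap E}$ and $u_j=\sum_{|i|\le J}\phi(L_{j+i})g_j$. By \eqref{ker}, $|u_j(x)|\le C_J\int_Eh_j(x,y)\,d\mu(y)$, which gives the first property.

Let $\mathbb E_j$ be the conditional expectation with respect to $\D_j$. For $\varphi\in L^1$,
\begin{equation}\label{approx}
\|\varphi-\mathbb E_j\varphi\|_1\to0,\qquad\iint h_j(x,y)|\varphi(x)-\varphi(y)|\,d\mu(x)d\mu(y)\to0 .
\end{equation}
Indeed, this is clear for Lipschitz functions with bounded support, and it extends by density. Taking $\varphi=1_E$ gives the third property.

The multiplier which defines $u_j$ takes values in $[0,1]$ and equals $1$ on $[2^{j-J},2^{j+J}]$. By the spectral theorem,
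\[
\|g_j-u_j\|_2\le3\|P_{j-J}g_j\|_2+3\|g_j-P_{j+J}g_j\|_2 .
\]
A connected doubling space is reverse doubling, so $V(y,r_j)\lesssim2^{-cJ}V(y,r_{j-J})$ for all $y$ when $j$ is large. By \eqref{GE}, the average of $\|P_{j-J}g_j\|_2^2$ over all choices of signs is
\[
\sum_Q\|P_{j-J}1_{Q\cap E}\|_2^2\lesssim\sum_Q\mu(Q\cap E)^2\sup_{y\in Q}V(y,r_{j-J})^{-1}\lesssim2^{-cJ}\mu(E).
\]
Fix signs for which $\|P_{j-J}g_j\|_2^2$ does not exceed this average. Next,
\[
|g_j-P_{j+J}g_j|\le|1_E-P_{j+J}1_E|+C\theta,\qquad\theta(x)=\int_{E\setminus Q_j(x)}h_{j+J}(x,y)\,d\mu(y)\lesssim1 .
\]
The first term tends to $0$ in $L^2$. By \eqref{tail}, \eqref{bdry} and \eqref{approx},
\[
\|\theta\|_2^2\lesssim\int\frac{1_E(y)\,d\mu(y)}{1+d(y,X\setminus Q_j(y))/r_{j+J}}\lesssim2^{-cJ}\mu(E)+\|1_E-\mathbb E_j1_E\|_1=2^{-cJ}\mu(E)+o(1).
\]
So for $J$ large, independently of $E$, we have $\limsup_j\|g_j-u_j\|_2^2\le\mu(E)/4$. Since $g_j=\pm1$ on $E$, the second property follows.
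\end{proof}

Let $D=2J+8$. Take $\zeta\in C_c^\infty(2^{-J-2},2^{J+2})$ equal to $1$ on $[2^{-J-1},2^{J+1}]$. We use multipliers of the form
\[
m=\sum_{k\in\ZZ}c_k\zeta(2^{-Dk}\cdot).
\]
If $u$ has spectral support in $[2^{Dj-J-1},2^{Dj+J+1}]$, then $m(2^{D\sigma}L)u=c_{j+\sigma}u$ for $\sigma\in\ZZ$.

\smallskip
\noindent\emph{Step 1.} Let $b_1,\dots,b_M\ge0$, with $\|b\|^2=\sum_ib_i^2>0$. We shall choose integers $n_M<\dots<n_1$ with $n_{i-1}>n_i+2^M$, and set
\[
c_{n_i+l}=b_i\quad(0\le l<2^{i-1}),\qquad c_{n_i+l}=-b_i\quad(2^{i-1}\le l<2^i),
\]
with all other $c_k$ zero. We claim that the $n_i$ and a function $f\ne0$ can be chosen so that
\begin{equation}\label{lower}
\Big\|\max_{0\le\sigma<2^M}|m(2^{D\sigma}L)f|\Big\|_p\ge c\,\|b\|\,\|f\|_p,
\end{equation}
with $c>0$ independent of $M$ and $b$.

Fix $E\subseteq\Omega$ with $0<\mu(E)<\infty$ and a small $\ve>0$. Put $E_{M,0}=E$. We proceed downwards from $i=M$ to $i=1$. Suppose that $E$ has been partitioned into sets $E_{i,a}$, $0\le a<2^{M-i}$. Let $u_{i,a}$ be the function given by Lemma \ref{block} for $E_{i,a}$, with index $D(n_i-2^ia)$. Take $n_i$ so large that, for every $a$,
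\[
\int_{E_{i,a}}|\Re u_{i,a}|\,d\mu\ge\frac{\mu(E_{i,a})}3,\qquad\|u_{i,a}\|_{L^1(X\setminus E_{i,a})}+\|u_{i,a}\|_{L^p(X\setminus E_{i,a})}\le\ve .
\]
Let $E_{i-1,2a}$ be the part of $E_{i,a}$ where $\Re u_{i,a}\ge0$, and let $E_{i-1,2a+1}$ be the rest.

Put $f=\sum_{i,a}b_iu_{i,a}$. The integers $n_i-2^ia$ are distinct. So, for small $\ve$, \eqref{LP} gives
\[
\|f\|_p\lesssim\Big\|\Big(\sum_{i,a}b_i^2|u_{i,a}|^2\Big)^{1/2}\Big\|_p\lesssim\|b\|\,\mu(E)^{1/p}.
\]
Let $x\in E_{0,\sigma}$ and $a=\lfloor\sigma/2^i\rfloor$, so that $x\in E_{i,a}$. The operator $m(2^{D\sigma}L)$ multiplies $u_{i,a}$ by $c_{n_i+\sigma-2^ia}$. By construction this number is $b_i$ if $\Re u_{i,a}(x)\ge0$, and $-b_i$ otherwise. Hence, on $E$,
\[
\max_{0\le \sigma<2^M}|m(2^{D\sigma}L)f|\ge\sum_{i,a}b_i^21_{E_{i,a}}|\Re u_{i,a}|-\|b\|^2\sum_{i,a}1_{X\setminus E_{i,a}}|u_{i,a}| .
\]
For small $\ve$ the integral of the right side over $E$ is at least $\|b\|^2\mu(E)/4$. H\"older's inequality now gives \eqref{lower}.

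Taking all $b_i=1$ and $M=\lfloor\log_2N\rfloor$ shows that $\sqrt{\log(1+N)}$ is optimal.

\smallskip
\noindent\emph{Step 2.} Let $[w]=\infty$ and $b_i=w(2^{i+1}D)$. By Cauchy's condensation test, $\sum_ib_i^2=\infty$. Choose disjoint finite sets $I_\nu$ with $\sum_{i\in I_\nu}b_i^2\ge\nu$, and apply Step 1 to each sequence $b_i1_{I_\nu}(i)$.

Each resulting inequality \eqref{lower} involves the coefficients $c_k$ only for $k$ in a finite interval, and translating the coefficients only dilates $m$. Translate these intervals so that they are disjoint, and add the multipliers. For the sum $m$, the operator $\Md$ has norm at least $c\sqrt\nu$ for every $\nu$.

At most $2^i$ coefficients come from $b_i$. Each coefficient $c_k$ affects fewer than $D$ values of $\omega$, and these are at most $C_2|c_k|$. Hence $\omega^*(\ell)\le C_2b_i$ for $\ell\ge2^iD$, and $\omega^*(\ell)\le C_2b_1$ for all $\ell$. It follows that $\omega^*\le C_2w$, so $m/C_2$ has the required properties. \qed

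\subsection{Proof of (ii)}
We use a line which is thin at one end and thick at the other, and attach half-lines next to the thin end to make the measure doubling. Let
\[
X=(\RR\times\{0\})\cup\bigcup_{k\ge0}\big((-\infty,0]\times\{2^k\}\big)\subset\RR^2,
\]
with the Euclidean distance. On the line $\RR\times\{0\}$ let $d\mu=\rho(x)\,dx$, where $\rho(x)=(1+x_+)^{n-1}$. On the $k$-th half-line let $d\mu=2^{k(n-1)}dx$. When $n=1$ we omit the half-lines.

For $z=(x,y)\in X$ put $H(z)=1+x_++y$. Then
\begin{equation}\label{vol}
V(z,r)\approx r(H(z)+r)^{n-1}.
\end{equation}
The upper bound follows by summing a geometric series over the half-lines which meet the ball. For the lower bound, use the line or half-line through $z$. If $r\ge8H(z)$, use instead the half-line with $r/8<2^k\le r/4$. In particular, \eqref{doub} holds.

On the line let $L=\rho^{-1/2}(1-\partial_x^2)\rho^{1/2}$, and on each half-line let $L=1-\partial_x^2$ with the Neumann condition. The heat kernel on the line is
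\[
e^{-t}(4\pi t)^{-1/2}e^{-|x-x'|^2/4t}\big(\rho(x)\rho(x')\big)^{-1/2}.
\]
We have $\rho(x)/\rho(x')\le(1+|x-x'|)^{n-1}$, and $e^{-t}$ absorbs all powers of $1+\sqrt t$. So \eqref{GE} follows from \eqref{vol}. The same argument applies to the half-lines.

From now on all functions live on the line, where $F(L)(\rho^{-1/2}g)=\rho^{-1/2}F(1-\partial_x^2)g$. Fix a non-zero $0\le\beta\in C_c^\infty(1/4,3/4)$. Then $|\int\beta(\xi)^2e^{ix\xi}d\xi|\gtrsim1$ for $|x|\le1$.

\smallskip
\noindent\emph{Case 1: $1<p<2$.} Let $f=\rho^{-1/2}\int\beta(\xi)e^{ix\xi}d\xi$. This function belongs to $L^2\cap L^p$ and has spectral support in $[1,2]$. For integers $y\ge2$ define $F_y$, supported in $[1,2]$, by $F_y(1+\xi^2)=\beta(|\xi|)e^{-iy|\xi|}$. Then $\|F_y\|_{W^q_s}\lesssim y^s$, and $|F_y(L)f(x)|\gtrsim\rho(x)^{-1/2}$ for $|x-y|\le1$. Put
\[
m=\sum_{y\ge2}y^{-s(p)}(\log y)^{-1/p}F_y(2^{-10y}\cdot).
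\]
For $s\le s(p)$ we have $\omega^*(\ell)\lesssim(\log(1+\ell))^{-1/p}$, so $[\omega^*]<\infty$. However, $p\,s(p)=1+(n-1)(1-p/2)$, and therefore
\[
\|\Md f\|_p^p\gtrsim\int_2^\infty\frac{x^{-p\,s(p)}}{\log x}\rho(x)^{1-p/2}dx\gtrsim\int_2^\infty\frac{dx}{x\log x}=\infty .
\]

\noindent\emph{Case 2: $2\le p<\infty$.} For $R=2,4,8,\dots$ let $f_R=\rho^{-1/2}g_R$, where $g_R(x)=\int\beta(\xi)e^{i(x\xi-R\xi^2)}d\xi$. By van der Corput's lemma, $|g_R|\lesssim R^{-1/2}$. Outside $[R/4,2R]$, integration by parts gives $|g_R(x)|\lesssim_N(R+|x|)^{-N}$ for all $N$. Hence
\[
\|f_R\|_p\lesssim R^{-n(1/2-1/p)}.
\]
For integers $R\le y<2R$ define $F_{R,y}$, supported in $[1,2]$, by $F_{R,y}(1+\xi^2)=\beta(|\xi|)e^{i(R\xi^2+y|\xi|)}$. Then $\|F_{R,y}\|_{W^q_s}\lesssim R^s$. Also $|F_{R,y}(L)f_R(x)|\gtrsim1$ for $|x+y|\le1$, and $\rho=1$ there. Given $s<s(p)$, take $0<\ve<s(p)-s$ and put
\[
m=\sum_R\sum_{R\le y<2R}R^{-s-\ve}F_{R,y}(2^{-10y}\cdot).
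\]
Then $\omega^*(\ell)\lesssim\ell^{-\ve}$, while
\[
\|\Md f_R\|_p\gtrsim R^{1/p-s-\ve}\gtrsim R^{s(p)-s-\ve}\|f_R\|_p .
\]
Letting $R\to\infty$ completes the proof. \qed

\section{Applications}\label{s8}

\subsection{Schr\"odinger operators on open sets}
Let $\Omega\subseteq\RR^n$ be any open set. Let $L=-(\nabla-iA)^2+W$ with Dirichlet boundary conditions, where $A\in L^2_{\rm loc}$ is real and $0\le W\in L^1_{\rm loc}$. By the diamagnetic inequality, the heat kernel of $L$ is dominated by the free one; see \cite{Ou}. So Theorems \ref{main} and \ref{Nthm} apply with $q=\infty$ and $s>s(p)$, and Theorem \ref{sharp}(i) applies as well. This includes the Hermite operator, the twisted Laplacian and the Dirichlet Laplacian on a bounded domain, none of which is covered by Proposition \ref{old}.

\subsection{Laplace--Beltrami operators}
On a closed $n$-dimensional manifold, J.~Chen, Fan, S.~Lin and Yang \cite{CFLY} proved the weak type $(1,1)$ maximal estimate for $q=2$ in two cases: $s>(n+1)/2$ with $\omega\in\ell^2$, and $s=(n+1)/2$ with $\omega\in\ell^1$. They left open the case $s>(n+1)/2$ with $\omega\in\ell^r$, $2<r<\infty$. Theorem \ref{main} settles that case, since $\omega\in\ell^r$ implies $[\omega^*]<\infty$.

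In \cite{CFLY} the multipliers are functions of $\sqrt L$, and a smooth bump is first subtracted at the origin. The change of variable preserves the condition $\omega\in\ell^r$, and the maximal function of the bump is dominated by $\M$.

\subsection{Stein's square function}
For $s>1/2$ let
\[
\mathcal G_sf=\Big(\int_0^\infty\Big|\frac Lt\Big(1-\frac Lt\Big)_+^{s-1}f\Big|^2\frac{dt}t\Big)^{1/2}.
\]
For $q=2$, one may add to Theorem \ref{equiv} the statement that $\mathcal G_s$ is bounded on $L^p$.

To see this we argue as in \cite{Ca85}. The Mellin transform of $\lambda(1-\lambda)_+^{s-1}$ is the beta function $B(1-iu,s)$, whose modulus is comparable to $\langle u\rangle^{-s}$. By Plancherel's theorem,
\[
(\mathcal G_sf)^2\approx\int_\RR\langle u\rangle^{-2s}|L^{iu}f|^2\,du,
\]
where $L^{iu}$ is taken to vanish on $\ker L$. Mellin inversion then gives $G_j^{2,s}f\lesssim\mathcal G_sf$, so the boundedness of $\mathcal G_s$ implies $({\rm S}_{p,2,s})$. Conversely, duality in $L^2(du)$ and \eqref{enl} give $\mathcal G_s(\Psi_jf)\lesssim\sum_{|i|\le3}G^{2,s}_{j+i}f$. By the Hilbert-valued extension of \eqref{LP},
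\[
\|\mathcal G_sf\|_p\lesssim\Big\|\Big(\sum_j\mathcal G_s(\Psi_jf)^2\Big)^{1/2}\Big\|_p,
\]
and Proposition \ref{multi} applies.

For example, let $L=-\Delta$ on $\RR^n$, $n\ge2$. Then $\mathcal G_s$ is bounded on $L^p$ for $s>\max\{1/2,\,n(1/2-1/p)\}$ if $n=2$ and $2\le p<\infty$ \cite{Ca83}, or if $2+4/n\le p<\infty$ \cite{LRS}. In these cases \eqref{maineq} and \eqref{Neq} hold with $q=2$ in the same range of $s$.

\end{document}
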